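# Irreducible Representations of Braid Groups of Exponentially Bounded Corank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible representations $\rho$ of the braid group $B_n$, $n\ge7$, with $\operatorname{rank}(\rho(\sigma_i)-1)<2^{\lfloor (n-3)/2\rfloor}$ or with $\dim\rho<2^{\lfloor (n-1)/2\rfloor}$, over any algebraically closed field. Up to a character, each is assembled from $d$ Burau or standard representations and an irreducible representation of a mixed braid group on $d$ strings. Outside characteristic 2, both bounds are sharp for every $n$. In particular, corank $k\ge3$ occurs only when $n\le k+4$.

## 1. Introduction

Formanek [F] determined the irreducible complex representations of $B_n$ of dimension less than $n$. Sysoeva [S1] approached higher dimensions through the following invariant.

**Definition 1.1.** The **corank** of a representation $\rho$ of $B_n$ is the rank of $\rho(\sigma_i)-1$.

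By [F] and the main theorem of [S1], for $n\ge7$ an irreducible complex representation of corank at most 2 is one of the following:

1. a character $\chi(y):\sigma_i\mapsto y$;
2. the nontrivial composition factor $\hat\beta_n(t)$ of a Burau representation;
3. a standard representation $\tau_n(u)$, $u\ne1$, of Tong, Yang and Ma [TYM].

It is conjectured in [S1] that, for fixed $k$ and large $n$, there are no irreducible representations of corank $k\ge3$ and none of dimension $n+k>n$. Dimension $n$ was settled in [S2, FLSV]. For $n\ge10$, the paper [S3] excludes dimension $n+1$, and it excludes corank 3 in dimensions above $n$. Larsen and Rowell [LR] restricted the possible dimensions of unitary representations of dimension $O(n)$. We know of no published classification beyond these ranges.

Our goal is to carry the classification up to the corank of the Ising representation, where it stops being true. We use a second invariant.

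**Definition 1.2.** The **level** of $\rho$ is the largest $d\le n/2$ such that
$$(\rho(\sigma_1)-1)(\rho(\sigma_3)-1)\cdots(\rho(\sigma_{2d-1})-1)\ne0.$$

The representations in (2) and (3) have level 1. Choose distinct members of these two families, with multiplicities $d_1,\dots,d_k$ of sum $d$. Choose also an irreducible representation of the mixed braid group $B_{d_1,\dots,d_k}\subset B_d$. These data form a *seed* $L$. For $n\ge3d+1$ we attach to $L$ an irreducible representation $V_n(L)$ of level $d$, and we show that every irreducible representation of level $d$ arises exactly once in this way (Theorem 5.4).

The Main Theorem (Theorem 5.6) says that for $n\ge7$, in any characteristic, an irreducible representation with
$$\text{corank}<2^{\lfloor (n-3)/2\rfloor}\qquad\text{or}\qquad\text{dimension}<2^{\lfloor (n-1)/2\rfloor}$$
is of the form $\chi(y)\otimes V_n(L)$, with $d\le\max\{2,(n-3)/4\}$. The Ising representation attains both bounds and is not of this form. Both conjectures of [S1] follow, the first with the optimal range $n\ge k+5$. We give sharp lower bounds for the dimension and corank in each level, but we do not compute them for every individual $V_n(L)$.

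The main tool is the graph formed by two systems of arcs in the plane. It takes the place of the friendship graph of [S1], and we simplify it by the usual surgery on arcs.

Several other ideas come from earlier work. The treatment of level 1 follows [S1]. Induction through $B_{n-2}\times\langle\sigma_{n-1}\rangle$ is used in [F, LR], and James [Ja] used a similar induction for symmetric groups. The closest recent work is that of Kim and Wan [KW] on mapping class groups in polynomial dimension. They use products of Dehn twist differences, idempotent ideals and the cutting of curves. Our models are a variant of Lawrence's homological representations [L]; see [PS] for a topological model of $\tau_n(u)$.

Section 2 fixes notation and treats level 1. Section 3 studies the intersection graph and bounds the dimension in terms of the level. Section 4 shows that small corank forces small level after a twist. Section 5 classifies the representations of small level and proves the Main Theorem.

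## 2. Notation and preliminary results

The field $K$ is algebraically closed, and all modules are finite-dimensional over $K$. *Factor* means composition factor. A *twist* of $V$ is a module $\chi(y)\otimes V$. We write $g$ for $\rho(g)$.

We regard $B_n$ as the compactly supported mapping class group of $\mathbb C$ with marked points $1,\dots,n$. An *arc* is an embedded path that joins two marked points and misses the others. It has a half twist $\sigma_\gamma$, and we put $A_\gamma=\sigma_\gamma-1$. The segment $\gamma_i=[i,i+1]$ gives $\sigma_i$ and $A_i$.

Half twists along disjoint arcs commute. Two arcs are *neighbors* if they meet only in one common end. In that case $\sigma_\gamma\sigma_\delta$ takes $\gamma$ to $\delta$, and the braid relation reads
$$A_\gamma+A_\gamma^2+A_\gamma A_\delta A_\gamma=A_\delta+A_\delta^2+A_\delta A_\gamma A_\delta.\tag{1}$$

A *$d$-system* $\Gamma$ is a set of $d$ pairwise disjoint arcs. We put $A_\Gamma=\prod_{\gamma\in\Gamma}A_\gamma$. We use the change of coordinates principle [FM] freely. For example, $B_n$ is transitive on $d$-systems, so the level is the largest $d$ for which $A_\Gamma\neq0$.

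The reduced Burau module $\beta_n(t)$, $t\in K^*$, has a basis $x_1,\dots,x_{n-1}$ with
$$\sigma_ix_{i-1}=x_{i-1}+x_i,\qquad \sigma_ix_i=-tx_i,\qquad \sigma_ix_{i+1}=x_{i+1}+tx_i.$$
The other basis vectors are fixed by $\sigma_i$. For $n\ge3$, every vector that is not fixed generates the module. The quotient $\hat\beta_n(t)$ by the fixed vectors is therefore its only nontrivial factor. It has dimension $n-2$ if $[n]_t=1+t+\dots+t^{n-1}$ vanishes, and $n-1$ otherwise.

The standard module $\tau_n(u)$, $u\in K^*$, has a basis $e_1,\dots,e_n$ with $\sigma_ie_i=e_{i+1}$ and $\sigma_ie_{i+1}=ue_i$, the other vectors being fixed. The operator (1) for $\gamma_1,\gamma_2$ is $u-1$ times the coordinate projection onto $e_2$. Hence $\tau_n(u)$ is irreducible for $u\ne1$.

**Lemma 2.1.** *For $n\ge4$, an irreducible module $V$ of level 1 is $\hat\beta_n(t)$, or $\tau_n(u)$ with $u\ne1$.*

**Proof.** Let $\gamma_0$ join $n$ to $1$ through the upper half plane, and put $U_i=\operatorname{Im}A_i$.

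Suppose that $F=U_0\cap U_1\ne0$. This space is fixed by $\sigma_2,\dots,\sigma_{n-1}$. Moreover
$$\sigma_1F=\sigma_1\sigma_2F\subset U_1\cap U_2,\qquad \sigma_1(U_1\cap U_2)=\sigma_1\sigma_0(U_1\cap U_2)\subset F.$$
So $F$ contains an eigenvector of $\sigma_1^2$, with eigenvalue $u$, say. By Frobenius reciprocity for the subgroup $\langle\sigma_1^2,\sigma_2,\dots,\sigma_{n-1}\rangle$ of index $n$, the module $V$ is a quotient of $\tau_n(u)$. If $u=1$, this gives $V=\hat\beta_n(1)$.

Suppose that $F=0$. Then both sides of (1) vanish, so $\sigma_ix=-A_iA_{i\pm1}x$ for $x\in U_i$. Choose $0\ne x_1\in U_1$ with $\sigma_1x_1=-tx_1$, and put $x_{i+1}=A_{i+1}x_i$. Induction gives $A_ix_{i+1}=tx_i$ and $\sigma_{i+1}x_{i+1}=-tx_{i+1}$. Thus $V$ is a quotient of $\beta_n(t)$. ∎

**Lemma 2.2.** *Let $n\ge5$.*

*(a) If $V$ has corank 1 and $A_1A_3\ne0$, then all factors of $V$ are one-dimensional.*

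*(b) If $V$ is irreducible of dimension 2 or 3, then $n=5$ and $V$ is a twist of $\hat\beta_5(t)$ with $[5]_t=0$.*

**Proof.** (a) We have $\operatorname{Im}A_1=\operatorname{Im}A_3$, and hence the same equality for any two disjoint arcs. So all the lines $\operatorname{Im}A_i$ coincide. This line is invariant, with trivial quotient.

(b) The matrix $\sigma_1$ is not scalar. Its centralizer is not commutative, since otherwise $\sigma_3=\sigma_4$ and the image is cyclic. Hence $\dim V=3$ and $\sigma_1$ has a two-dimensional eigenspace. A twist of $V$ has corank 1, and we apply (a) and Lemma 2.1. ∎

A *triple* is a disc $\theta$ containing exactly three marked points. It supports a copy of $B_3$. Let $I_\theta\subset\operatorname{End}V$ be the image of the augmentation ideal of this copy. Put $J_\theta=I_\theta^N$ for $N$ large, so that $J_\theta^2=J_\theta$.

Any $e$ disjoint triples support a copy of $B_3^e$. We call an irreducible module $S_1\otimes\dots\otimes S_e$ of this group *full* if no $S_i$ is trivial. The *width* of $V$ is the largest $e$ for which $V$ has a full $B_3^e$-factor. The width does not exceed the level.

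**Lemma 2.3.** *(a) If $\gamma,\delta$ are neighbors in $\theta$, then $\sigma_\gamma-\sigma_\delta\in J_\theta$.*

*(b) For disjoint triples $\theta_1,\dots,\theta_e$, a $B_3^e$-submodule $M\subset V$ has a full factor if and only if $J_{\theta_1}\cdots J_{\theta_e}M\ne0$.*

**Proof.** (a) Let $C$ be the ideal generated by $A_\gamma-A_\delta$ in the image of $KB_3$. By (1),
$$A_\gamma-A_\delta=(A_\delta^2-A_\gamma^2)+(A_\delta A_\gamma A_\delta-A_\gamma A_\delta A_\gamma).$$
Changing one letter at a time shows that the right side lies in $I_\theta C+CI_\theta$. Hence $C\subset I_\theta^N$ for all $N$.

(b) The product is an idempotent ideal, so it kills $M$ if and only if it kills every factor of $M$. It kills exactly the factors that are not full. ∎

For $d\ge1$ and $n\ge3d+1$ we fix the following notation.

- $\theta_i$, $1\le i\le d$, are disjoint congruent round triples around the points $3i-2,\,3i-1,\,3i$.
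- $H=B_3^d\rtimes B_d\subset B_{3d}$ is generated by the braids inside the $\theta_i$ and the braids that move the $\theta_i$ by translations.
- $\Gamma_0=\{\gamma_1,\gamma_4,\dots,\gamma_{3d-2}\}$ and $a=A_{\Gamma_0}$.
- $\delta_i$ joins $3i$ to $3d+1$ through the upper half plane and misses the other triples. These arcs meet only at $3d+1$.
- $\mathcal T$ is the tree formed by the $\delta_i$ and the $\gamma_j$ with $j>3d$.

Let $G$ be the stabilizer of $\Gamma_0$. Let $G_0\subset G$ consist of the motions of the other $n-2d$ marked points in $\mathbb C\setminus\Gamma_0$. When these points are forgotten, the stabilizer is generated by half twists along the arcs of $\Gamma_0$ and by braidings of these arcs. The Birman exact sequence [FM] therefore gives
$$G=G_0\,(G\cap H).\tag{2}$$
The braid group of a planar surface is generated by the half twists along a tree spanning the moving points and by one loop around each hole [B]. In our case,
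$$G_0=\langle\,\sigma_\delta\ (\delta\in\mathcal T),\ \omega_1,\dots,\omega_d\,\rangle,\qquad \omega_i=\sigma_{3i-1}\sigma_{3i-2}^2\sigma_{3i-1}\in G\cap H.\tag{3}$$

## 3. The intersection graph

**Definition 3.1.** A **family of order $d$** in $V$ assigns a subspace $X_\Gamma\subset V$ to each isotopy class of $d$-systems, subject to three conditions:

- (F1) $gX_\Gamma=X_{g\Gamma}$ for $g\in B_n$;
- (F2) $A_\delta X_\Gamma=0$ if $\delta$ is disjoint from $\Gamma$;
- (F3) $A_\delta X_\Gamma\subset X_{\Gamma-\gamma+\delta}$ if $\delta$ is a neighbor of $\gamma\in\Gamma$ and is disjoint from the other arcs of $\Gamma$.

A system $\Delta$ is **attached** to $\Gamma$ if each of its arcs is as in (F3), and different arcs of $\Delta$ have different neighbors in $\Gamma$.

The zero subspaces form a family. If $V$ has level at most $d$, so do the spaces $A_\Gamma V$.

**Lemma 3.2 (Lemma about cutting).** *Let $X$ and $Y$ be families of orders $d$ and $k$, and let $n\ge2d+k+1$. If the inclusion $A_\Delta X_\Gamma\subset Y_\Delta$ holds whenever $\Delta$ is attached to $\Gamma$, then it holds for all $\Gamma$ and $\Delta$.*

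**Proof.** We first explain how to cut an arc $\gamma$ of a system. Let $r$ be a marked point off that system. Let $\eta$ be a path from $r$ to an interior point of $\gamma$ that otherwise misses the system and the marked points. Let $\alpha,\beta$ be the two arcs that follow $\gamma$ from one of its ends toward $\eta$ and then run beside $\eta$ to $r$. Up to isotopy, $\alpha,\beta,\gamma$ bound a triangle with no marked point inside. We label them so that $\gamma=\sigma_\alpha(\beta)$. A subscript $\alpha$ or $\beta$ on a system indicates that this arc replaces $\gamma$.

If $\gamma\in\Gamma$, then (F1) and (F3) give
$$X_\Gamma=\sigma_\alpha X_{\Gamma_\beta}\subset X_{\Gamma_\beta}+X_{\Gamma_\alpha}.$$
If $\gamma\in\Delta$, then $A_\gamma\sigma_\alpha=\sigma_\alpha A_\beta$ gives
$$A_\Delta=\sigma_\alpha A_{\Delta_\beta}-A_\gamma A_{\Delta_\alpha},$$
and both $\sigma_\alpha Y_{\Delta_\beta}$ and $A_\gamma Y_{\Delta_\alpha}$ lie in $Y_\Delta$. In either case the inclusion for $(\Gamma,\Delta)$ follows from the inclusions for the two new pairs.

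Put $\Gamma$ and $\Delta$ in general position. Their intersection points are then transverse crossings and common ends. We induct on twice the number of crossings plus the number of common ends. By (F2), we may assume that every arc of $\Delta$ meets $\Gamma$.

Suppose some $\delta\in\Delta$ has a crossing and also has an end $r$ off $\Gamma$. Follow $\delta$ from $r$ to the first crossing, and cut the arc of $\Gamma$ met there along this path. Each new pair loses that crossing and gains only the common end $r$. So induction applies.

Otherwise each arc of $\Delta$ has at most one end off $\Gamma$. Hence some marked point $r$ lies off $\Gamma\cup\Delta$. Regard $\Gamma\cup\Delta$ as a planar graph. Call an edge *inner* if both its vertices are intersection points. Every other edge ends in a vertex of valence one, and deleting it does not join two faces.

If there are inner edges, the face containing $r$ therefore has an inner edge on its boundary. Cut the arc containing this edge along a path from $r$ within the face. Each new arc loses at least one intersection point and gains none. So induction applies again.

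If there are no inner edges, each arc of either system has at most one intersection point. This point is not a crossing, since the first case would then apply. Thus $\Delta$ is attached to $\Gamma$. ∎

**Lemma 3.3.** *Let $n\ge3d+1$, and let $M\subset V$ be an $H$-submodule such that $A_\delta aM=0$ for all $\delta\in\mathcal T$. Then there is a family with $X_{\Gamma_0}=aM$.*

**Proof.** The group $G\cap H$ commutes with $a$ and preserves $M$. By (2) and (3), the space $aM$ is $G$-invariant. So $X_{g\Gamma_0}=g\,aM$ is well defined and satisfies (F1).

By change of coordinates, it suffices to check each of (F2) and (F3) in one instance. For (F2) this is the hypothesis. For (F3), put $h=\sigma_1\sigma_2$, so that $h\Gamma_0=\Gamma_0-\gamma_1+\gamma_2$. Then
$$A_2aM=A_{h\Gamma_0}A_1M\subset A_{h\Gamma_0}M=h\,aM.\qquad∎$$

**Corollary 3.4.** *Let $V$ be irreducible of level $d$, with $n\ge3d+1$. Then $A_\Delta A_\Gamma\ne0$ whenever $\Delta$ and $\Gamma$ are $d$-systems and $\Delta$ is attached to $\Gamma$.*

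**Proof.** All such pairs are equivalent under $B_n$. If the products vanish, then Lemma 3.2 with $X_\Gamma=A_\Gamma V$ and $Y=0$ gives $A_\Delta A_\Gamma=0$ for all pairs. But $\sum_\Gamma A_\Gamma V=V$ by irreducibility, so $A_\Delta=0$. This contradicts the level being $d$. ∎

Call $S\subset\{1,\dots,n\}$ *admissible* if it occupies at most half of each initial segment and at most half of each final segment. Let $m(n,d)$ be the number of admissible sets of size $d$. Subsets of $\{2,\dots,n-1\}$ without consecutive elements are admissible. For $d=2$ and $n\ge6$, the inadmissible sets are those containing $1$ or $n$, together with $\{2,3\}$ and $\{n-2,n-1\}$. Hence
$$m(n,1)=n-2,\qquad m(n,2)=\frac{n^2-5n+2}{2},\qquad m(n,d)\ge\binom{n-d-1}{d}.\tag{4}$$

**Theorem 3.5.** *If $V$ is irreducible of level $d$ and $n\ge3d+1$, then $\dim V\ge m(n,d)$.*

**Proof.** Put $W_\Gamma=A_\Gamma V$. Let $\delta$ and $\gamma\in\Gamma$ be as in (F3), with common end $q$. We call the map $A_\delta:W_\Gamma\to W_{\Gamma-\gamma+\delta}$ a *move* at $q$.

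We claim that the endomorphism $P=(\sigma_\gamma\sigma_\delta)^{-1}A_\delta$ of $W_\Gamma$ depends only on $\Gamma$ and $q$. We may take $\Gamma=\Gamma_0$, $\gamma=\gamma_1$ and $\delta=\gamma_2$. Any other choice of $\delta$ at $q$ is $g\delta$ with $g\in G_0$, and it replaces $P$ by $gPg^{-1}$. Consider the generators (3). The half twists act trivially on $W_\Gamma$. The elements $\omega_2,\dots,\omega_d$ commute with $\sigma_1$ and $\sigma_2$. Finally, $\omega_1$ acts on $W_\Gamma$ as $\sigma_{\delta_1}\omega_1\sigma_{\delta_1}$, which also commutes with $\sigma_1$ and $\sigma_2$. This proves the claim.

Write $P=P(\Gamma,q)$. Then $gP(\Gamma,q)g^{-1}=P(g\Gamma,gq)$ for $g\in B_n$. It follows that $d$ successive moves, made at ends $q_1,\dots,q_d$ of the $d$ different arcs of $\Gamma$, compose to
$$g\,P(\Gamma,q_d)\cdots P(\Gamma,q_1)$$
for some $g\in B_n$. The same product of the operators $P$ arises from a system attached to $\Gamma$ at these ends. By Corollary 3.4, every such composite is nonzero.

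Now let $S=\{s_1<\dots<s_d\}$ be admissible. Working from left to right, join $s_j$ by an upper semicircle $\alpha_j$ to the nearest unused point on its left that is not in $S$. This gives a system $\Gamma_S$. Symmetrically, lower semicircles $\alpha_j'$ going from $s_j$ to the right give a system $\Delta_S$.

The arc $\alpha'_j$ is a neighbor of $\alpha_j$. It is disjoint from $\alpha_1,\dots,\alpha_{j-1}$ and from $\alpha'_{j+1},\dots,\alpha'_d$. So $A_{\Delta_S}$ acts on $W_{\Gamma_S}$ by $d$ successive moves, starting with $\alpha'_d$. Choose $v_S\in W_{\Gamma_S}$ with $A_{\Delta_S}v_S\ne0$.

Let $S'$ be admissible, with $s'_j>s_j$ for some $j$. The first $j$ arcs of $\Gamma_S$ and the last $d-j+1$ arcs of $\Delta_{S'}$ form a $(d+1)$-system. Hence $A_{\Delta_{S'}}v_S=0$. By triangularity, the vectors $v_S$ are linearly independent. ∎

## 4. For small corank the level is small

The level of a module can exceed the levels of all its factors. The width is determined by the factors, so we pass through the width.

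**Lemma 4.1.** *If $V$ is irreducible of width $e$ and $n\ge3e+3$, then $V$ has level $e$.*

**Proof.** If $e=0$, then Lemma 2.3 shows that all $\sigma_i$ act as one unipotent operator, so $V$ is trivial. Let $e\ge1$, and use the notation of Section 2 with $d=e$.

Put $W=J_{\theta_1}\cdots J_{\theta_e}V$. This is an $H$-submodule with a full $B_3^e$-factor. It is killed by $J_\theta$ for every triple $\theta$ disjoint from the $\theta_i$. By Lemma 2.3(a), the generators $\sigma_j$ with $j>3e$ all act on $W$ as one unipotent operator $c$, which commutes with $H$.

Let $M=\ker(c-1)\subset W$. Each quotient $\ker(c-1)^{j+1}/\ker(c-1)^j$ embeds in $M$. So $M$ also has a full factor, and $aM\ne0$.

We verify the hypothesis of Lemma 3.3. It is clear for the arcs $\gamma_j$ with $j>3e$. For $\delta_i$, consider the chain
$$\gamma_{3i-2},\ \gamma_{3i-1},\ \delta_i,\ \gamma_{3e+1},\ \gamma_{3e+2}.$$
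A disc around this chain misses the other $\theta_j$. Denote the five half twists by $s_1,\dots,s_5$, and number the six marked points along the chain. Put
$$Z=(s_3-1)M=(s_3-s_4)M.$$
This space is preserved by $s_1$ and fixed by $s_5$. By Lemma 2.3(a),
$$Z\subset J_\theta\prod_{j\ne i}J_{\theta_j}V,$$
where $\theta$ surrounds the third and fourth arcs of the chain.

Let $\eta$ join the second point to the sixth, running beside the chain outside $\theta$. The first arc and $\eta$ are neighbors and lie in a further disjoint triple. Since the width is $e$, we get $(s_1-\sigma_\eta)Z=0$. Thus $\sigma_\eta$ preserves $Z$. The braid relation between $\sigma_\eta$ and $s_5$ now gives $\sigma_\eta=1$ on $Z$. Hence $(s_1-1)(s_3-1)M=0$, and so $A_{\delta_i}aM=0$.

Lemma 3.3 gives a nonzero family $X$ of order $e$. No $(e+1)$-system is attached to an $e$-system. Lemma 3.2 with $k=e+1$ and $Y=0$ therefore gives $A_\Delta X_\Gamma=0$ for all $(e+1)$-systems $\Delta$. Since $\sum_\Gamma X_\Gamma=V$, the level is at most $e$. It is at least the width. ∎

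The space $\partial V=A_{n-1}V$ is a $B_{n-2}$-module, and its dimension is the corank of $V$.

**Lemma 4.2.** *Let $V$ be irreducible and nontrivial. Write the factors of $\partial V$ as $\chi(y_j)\otimes Y_j$, where $Y_j$ has level $d_j$. Put $e=1+\max d_j$. Let $s$ be an integer with $s\ge d_j$ for all $j$ and $s\ge d_i+d_j$ for all $i\ne j$. If $n\ge3e+3$ and $n\ge2s+7$, then a twist of $V$ has level at most $e$.*

**Proof.** Let $d(y)$ be the largest $d_j$ with $y_j=y$, or $0$ if there is none. Then $d(y)+d(y')\le s$ for $y\ne y'$. Put $k=s+2$.

A *tuple* will mean a joint eigenvalue on $V$ of the half twists along $k$ or $k+1$ disjoint arcs. The set of tuples is symmetric and does not depend on the arcs. A tuple has *type* $y\ne1$ if at most $d(y)$ of its entries differ from $y$. It has type $1$ if at most $d(1)+1$ of its entries differ from $1$. Since $k>s+1$, a tuple has at most one type.

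Every $(k+1)$-tuple has a type. This is clear if all its entries equal 1. Otherwise delete an entry different from 1. The corresponding generalized eigenspace lies in the image of $A_\gamma$, so the remaining entries form a joint eigenvalue on $\partial V$. At most $d(y)$ of them differ from some $y$. If $y=1$, we are done.

If $y\ne1$, delete instead one of the remaining entries equal to $y$. At most $d(y')$ of the entries now left differ from some $y'$. The two subtuples have $s+1$ positions in common, which forces $y'=y$. So the original tuple has type $y$.

For a system of $k$ or $k+1$ arcs, consider the sum of the generalized joint eigenspaces of type $y$. Types pass to subtuples, so this subspace is the same for any two $(k+1)$-systems sharing $k$ arcs. The $(k+1)$-systems made of segments $\gamma_i$ are connected by shifting one segment at a time. Every $\gamma_i$ belongs to one of them, because $n\ge2k+3$. The subspace is therefore $B_n$-invariant. Hence all tuples have the same type $y$. The $j$-th factor of $\partial V$ yields a $k$-tuple of type $y_j$, so $y_j=y$ for all $j$.

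Suppose that $V$ has a $B_3^{e+1}$-factor $S_0\otimes\dots\otimes S_e$ in which no $S_i$ is $\chi(y)$. If some $S_i$ is nontrivial, apply $A_\gamma$ for an arc $\gamma$ in the $i$-th triple. This shows that $\chi(y^{-1})\otimes\partial V$ has a full $B_3^e$-factor, contrary to $d_j<e$. If every $S_i$ is trivial, then $y\ne1$ and some tuple has $e+1$ entries equal to 1. This is contrary to $d(y)<e$.

Thus $\chi(y^{-1})\otimes V$ has width at most $e$, and Lemma 4.1 applies. ∎

The next lemma removes two small cases.

**Lemma 4.3.** *Let $(n,j)=(7,2)$ or $(9,3)$. There is no $B_n$-module whose $B_{n-2}$-factors are $j$ twists of modules $\hat\beta_{n-2}(t_i)$ of dimension $n-4$, together with at most one one-dimensional factor.*

**Proof.** The equation $[n-2]_{t_i}=0$ implies $[n-3]_{t_i}\ne0$ and $[3]_{t_i}\ne0$ in every characteristic. So each of the $j$ factors stays irreducible on $B_{n-3}$ and has exactly one two-dimensional $B_3$-factor. The module therefore has exactly $j$ two-dimensional $B_3$-factors.

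Now restrict to $B_{n-3}\times B_3$. In a factor $M\otimes M'$ with $\dim M'=2$, the module $M$ occurs at least twice as a $B_{n-3}$-factor. Hence $\dim M=n-4$. It follows that $n-4$ divides $j$, which is false. ∎

Put $T(n)=2^{\lfloor(n-1)/2\rfloor}$, so that $T(n)=2T(n-2)$.

**Theorem 4.4.** *Let $V$ be an irreducible $B_n$-module, $n\ge7$.*

*(a) If $V$ has corank less than $T(n-2)$ or dimension less than $T(n)$, then a twist of $V$ has level at most $\max\{2,(n-3)/4\}$.*

*(b) If $\dim V<T(n)$, then a twist of $V$ has level at most $\max\{1,(n-5)/4\}$.*

**Proof.** We induct on $n$. Lemma 2.2(b) supplies the statement of (b) for $n=5,6$. We may assume that $\dim V>1$.

Suppose that $\dim V<T(n)$. Take a composition series for $B_{n-2}\times\langle\sigma_{n-1}\rangle$. The generator $\sigma_{n-1}$ is scalar on each factor. Twist $V$ so that it acts trivially on a factor of largest dimension. The factors of $\partial V$ then occur, with multiplicities, among the other factors. Each has dimension at most $\frac12\dim V$.

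So under either hypothesis of (a), every factor of $\partial V$ has dimension less than $T(n-2)$. Statement (b) for $n-2$ applies to these factors. If they are all one-dimensional, then Lemma 4.2 with $s=0$ gives a twist of level at most 1, and we are done. By Lemma 2.2(b), this always happens when $n=8$.

*Case $n\ge11$.* We may take all $d_j\le(n-7)/4$. Lemma 4.2 with $s=2\lfloor(n-7)/4\rfloor$ gives a twist of level $d\le(n-3)/4$. This proves (a).

If $d>(n-5)/4$, then $d\ge2$ and $n\in\{4d+3,4d+4\}$, so $T(n)=2^{2d+1}$. For $d=2$, Theorem 3.5 and (4) give $\dim V\ge34>T(n)$. For $d\ge3$ they give
$$\dim V\ge\binom{3d+2}{d}>2^{2d+1}.$$
The last inequality reads $165>128$ for $d=3$, and its left side grows by a factor greater than 4 at each step. This proves (b).

*Case $n=9,10$.* The factors of $\partial V$ of dimension greater than 1 are twists of modules of level 1. They have dimension at least $n-4$. Suppose there are two of them. Then $\dim\partial V\ge10$, so the hypothesis in force is $\dim V\le15$. The $B_{n-2}$-module $V$ now has three factors of dimension at least $n-4$. Thus $n=9$ and these factors have dimensions $5,5,5$, contrary to Lemma 4.3.

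So Lemma 4.2 applies with $s=1$ and gives a twist of level at most 2. Since $m(n,2)\ge19>T(n)$, statement (b) follows too.

*Case $n=7$.* We may assume that $\partial V$ has a three-dimensional factor. If the corank is less than 4, this factor is all of $\partial V$. If $\dim V\le7$, then by Lemma 4.3 the $B_5$-factors of $V$ have dimensions 4 and 3, and again this factor is all of $\partial V$. Thus $\partial V\cong\chi(y)\otimes\hat\beta_5(t)$.

If $y=1$, then $A_1A_3A_6=0$ and the level is at most 2.

Let $y\ne1$. The generator $\sigma_6$ is scalar on $\partial V$ and trivial on $V/\partial V$. Being conjugate to $\sigma_1$, it has the eigenvalue $y$. So $V=\partial V\oplus Y'$, where the summands are the eigenspaces of $\sigma_6$ for $y$ and $1$. The eigenvalue $y$ of $\sigma_1$ has multiplicity 3 on $V$ and multiplicity 2 on $\partial V$. Hence $Y'$ is a $B_5$-module of corank 1.

On $\partial V$ we have $(\sigma_1-y)(\sigma_3-y)=0$. So $(1,1,y)$ is not a joint eigenvalue of $(\sigma_1,\sigma_3,\sigma_6)$, and by symmetry neither is $(y,1,1)$. Therefore $A_1A_3\ne0$ on $Y'$. By Lemma 2.2(a), all factors of $Y'=(\sigma_6-y)V$ are one-dimensional. Applied to $\chi(y^{-1})\otimes V$, Lemma 4.2 gives a twist of level at most 1.

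This proves (a). Statement (b) follows because $m(7,2)=8=T(7)$. ∎

## 5. Representations of small level

Let $\mathcal S$ consist of the $B_3$-modules $\hat\beta_3(t)$, $t\in K^*$, and $\tau_3(u)$, $u\in K^*\setminus\{1\}$. They are pairwise nonisomorphic, as their dimensions and determinants show.

**Definition 5.1.** A **seed of order $d$** is an irreducible module of $H=B_3^d\rtimes B_d$ whose restriction to $B_3^d$ contains a tensor product of $d$ members of $\mathcal S$.

By Clifford theory, the seeds are exactly the modules
$$L=\operatorname{Ind}_{B_3^d\rtimes B_{d_1,\dots,d_k}}^{H}\bigl(S_1^{\otimes d_1}\otimes\dots\otimes S_k^{\otimes d_k}\otimes Z\bigr).$$
Here $S_1,\dots,S_k\in\mathcal S$ are distinct, and $d_1+\dots+d_k=d$. The group $B_{d_1,\dots,d_k}$ is the preimage in $B_d$ of the Young subgroup, and it permutes equal tensor factors. The module $Z$ is any irreducible representation of this group. The data are determined by $L$ up to reordering.

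**Lemma 5.2.** *Let $V$ be irreducible of level $d\ge1$, with $n\ge3d+1$. Exactly one $H$-factor $L$ of $V$ is not killed by $a$. It is a seed, and it determines $V$ up to isomorphism.*

**Proof.** Let $M$ be an $H$-submodule of any $B_n$-module of level at most $d$. Lemma 3.3 gives a family with $X_{\Gamma_0}=aM$. If a $d$-system $\Delta$ is attached to $\Gamma$, then $d$ applications of (F3) give $A_\Delta X_\Gamma\subset X_\Delta$. So Lemma 3.2 with $Y=X$ yields
$$a\,KB_n\,aM\subset aM.\tag{5}$$

Take an $H$-composition series $(M_i)$ of $V$. Let $j$ be the least index with $aM_j\ne0$. Since $V$ is irreducible, (5) gives $aV=aM_j\subset M_j$. So $a$ kills every factor except possibly $L=M_j/M_{j-1}$.

If $aL=0$, then $aV\subset M_{j-1}$, and hence $aha=0$ for all $h\in H$. This contradicts Corollary 3.4, because the attached system $\{\gamma_2,\gamma_5,\dots,\gamma_{3d-1}\}$ lies in $H\Gamma_0$.

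The restriction of $L$ to $B_3^d$ is a sum of conjugates of a full module $S_1\otimes\dots\otimes S_d$. The module $S_1$ is a factor of $A_{\Gamma_0-\gamma_1}V$. The group $\langle\sigma_1,\sigma_2,\sigma_{\delta_1}\rangle\cong B_4$ acts on this space with level at most 1. By Lemma 2.1, $S_1\in\mathcal S$. The same argument applies to each $S_i$, so $L$ is a seed.

Finally, let $V'$ be another irreducible module of level $d$, with $M'_{j'}/M'_{j'-1}\cong L$. Let $M\subset M_j\oplus M'_{j'}$ consist of the pairs with equal images in $L$. The $B_n$-submodule generated by $aM$ projects onto both $V$ and $V'$. If $V\not\cong V'$, this submodule is $V\oplus V'$, and (5) gives $aV\oplus aV'\subset M$. In particular $(ax,0)\in M$ for all $x\in M_j$. This means that $aL=0$, a contradiction. ∎

**Lemma 5.3.** *Let $n\ge3d+1$. Every seed $L$ of order $d$ is an $H$-factor of a $B_n$-module of level at most $d$.*

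**Proof.** Let $P_d$ be the pure braid group. Choose an irreducible $(B_3^d\times P_d)$-submodule $S_1\otimes\dots\otimes S_d\otimes Z_0$ of $L$. Then $L$ is a quotient of the induced $H$-module. It suffices to realize this induced module as a subquotient.

Let $I$ be the set of $i$ for which $S_i$ is standard, and put $b=d-|I|$. For a monic polynomial $f$ of degree $n$ with simple roots, put
$$E_f=\{z\in\mathbb C^d:\ \text{the }z_i\text{ are distinct, and }f(z_i)=0\iff i\in I\}.$$
These spaces form a fiber bundle over the space of such $f$, whose fundamental group is $B_n$.

Let $C_d$ be the ordered configuration space of $d$ points in $\mathbb C$. Map the total space of the bundle to $(\mathbb C^*)^d\times C_d$ by $(f,z)\mapsto(w,z)$, where
$$w_i=f'(z_i)\quad(i\in I),\qquad w_i=f(z_i)\quad(i\notin I).$$
Given $t_1,\dots,t_d\in K^*$ and a $P_d$-module $Z$, pull back the local system with fiber $Z$ on which the loop in the $i$-th copy of $\mathbb C^*$ acts by $t_i$. All homology below has these coefficients.

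Put $\mathcal V=H_b(E_f)$. This is a finite-dimensional $B_n$-module. A braid, represented by an isotopy of $\mathbb C$, acts on singular chains by moving the simplices and transporting their coefficients.

For $n=3$, $d=1$ and $Z=K$, the construction gives $\tau_3(t_1^{\pm1})$ when $I=\{1\}$. When $I=\emptyset$, it gives the classical homological Burau module, whose nontrivial factor is $\hat\beta_3(t_1^{\pm1})$. The signs depend on orientation conventions. Choose each $t_i$ so that the corresponding one-point module $Q_i$ has the factor $S_i$.

*The level of $\mathcal V$ is at most $d$.* Represent the half twists of a $(d+1)$-system by isotopies supported in disjoint closed discs. The resulting chain maps commute. Each of them fixes, together with its coefficient, any simplex whose coordinates avoid its disc. This is because the $w_i$ then trace contractible loops.

After subdividing a cycle, we may assume that each coordinate of each simplex meets at most one disc. There are only $d$ coordinates, so every simplex is fixed by one of the $d+1$ chain maps. Hence the product of the operators $A_\gamma$ kills the cycle.

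*The required subquotient occurs.* Let $U\subset E_f$ be the open set where each open disc $\theta_j$ contains exactly one coordinate. Define a closed set $U'\subset U$ in the same way, using slightly smaller concentric closed discs. By excision, we have maps of $H$-modules
$$H_b(U)\longrightarrow\mathcal V\longrightarrow H_b(E_f,E_f\setminus U')\cong H_b(U,U\setminus U').\tag{6}$$
The set $U$ is the disjoint union of $d!$ pieces, indexed by the assignments of coordinates to discs. The group $H$ permutes these pieces transitively, with stabilizer $B_3^d\times P_d$.

Consider the piece where $z_i\in\theta_i$ for all $i$. Let the discs move by translations, and let the roots move within the discs. The resulting family is the product of the space of disc positions and $d$ one-point families. The local system on it is an external tensor product. Indeed, roots outside $\theta_i$ affect the winding number of $w_i$ only through the disc positions. By the Künneth formula, the homology of this piece in degree $b$ is
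$$Q_1\otimes\dots\otimes Q_d\otimes(Z\otimes\varepsilon),$$
where $\varepsilon$ is a character of $P_d$ depending only on the $t_i$. Take $Z=Z_0\otimes\varepsilon^{-1}$.

On this piece, the composite (6) is a tensor product of maps. For $i\in I$ it is the identity on $Q_i$. For $i\notin I$, its kernel on $Q_i$ is the image of the first homology of a boundary collar of $\theta_i$. The group $B_3$ acts trivially on that kernel. So the image $\bar Q_i$ of $Q_i$ still has the factor $S_i$.

The image of (6) is thus induced from $\bar Q_1\otimes\dots\otimes\bar Q_d\otimes Z_0$. It is a subquotient of $\mathcal V$, as required. ∎

**Theorem 5.4.** *Let $d\ge1$ and $n\ge3d+1$. For each seed $L$ of order $d$ there is a unique irreducible $B_n$-module $V_n(L)$ of level $d$ having $L$ as an $H$-factor. The map $L\mapsto V_n(L)$ is a bijection from the seeds of order $d$ onto the irreducible modules of level $d$, up to isomorphism. Moreover,*
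$$\dim V_n(L)\ge m(n,d),\qquad \operatorname{corank}V_n(L)\ge m(n-2,d-1).$$

**Proof.** Some $B_n$-factor of the module in Lemma 5.3 has $L$ as an $H$-factor. Its level is $d$, since $aL\ne0$. Lemma 5.2 gives uniqueness and bijectivity, and Theorem 3.5 gives the dimension bound.

The module $V_n(L)$ has width $d$. So $\partial V_n(L)$ has a $B_{n-2}$-factor of width at least $d-1$. This factor has level exactly $d-1$, and Theorem 3.5 applied to it gives the corank bound. ∎

We let the empty seed, of order 0, correspond to the trivial module. The next lemma recalls the Ising representation, studied by Jones [Jo].

**Lemma 5.5.** *Let $\operatorname{char}K\ne2$ and $n\ge7$. There is an irreducible $B_n$-module of dimension $T(n)$ and corank $T(n-2)$ all of whose twists have level at least $r=\lfloor(n-1)/2\rfloor$.*

**Proof.** Consider the algebra generated by involutions $c_1,\dots,c_{n-1}$, where consecutive generators anticommute and all other pairs commute. This is the even Clifford algebra of an $n$-dimensional space. Its irreducible modules have dimension $2^r$. On such a module put
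$$\sigma_j=\frac{1+\sqrt{-1}\,c_j}{1+\sqrt{-1}}.$$
These operators satisfy the braid relations and generate the algebra. Since $c_1$ anticommutes with $c_2$, the corank is $2^{r-1}$.

Conjugation by $c_2,c_4,\dots,c_{2r}$ shows that every sign pattern is a joint eigenvalue of $c_1,c_3,\dots,c_{2r-1}$. Hence $\prod_{j=1}^r(\sigma_{2j-1}-y)\ne0$ for every $y$. ∎

**Theorem 5.6 (The Main Theorem).** *Let $K$ be an algebraically closed field and let $n\ge7$. Let $V$ be an irreducible representation of $B_n$ over $K$ such that*
$$\operatorname{corank}V<2^{\lfloor(n-3)/2\rfloor}\qquad\text{or}\qquad\dim V<2^{\lfloor(n-1)/2\rfloor}.$$
*Then*
$$V\cong\chi(y)\otimes V_n(L)$$
*for some $y\in K^*$ and some seed $L$ of order $d\le\max\{2,(n-3)/4\}$. For $n\ge10$, the scalar $y$ and the seed $L$ are determined by $V$.*

*If $\operatorname{char}K\ne2$, then for every $n\ge7$ there is an irreducible representation that attains both bounds and is not a twist of any $V_n(L)$.*

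**Proof.** Theorem 4.4 gives a twist of level $d\le\max\{2,(n-3)/4\}$. Since $n\ge3d+1$, Theorem 5.4 applies.

Suppose two different scalars $y,y'$ occur, with orders $d,d'$. Every entry of a joint eigenvalue of $\lfloor n/2\rfloor$ disjoint half twists differs from $y$ or from $y'$. Hence $\lfloor n/2\rfloor\le d+d'$, which is impossible for $n\ge10$. So $y$ is unique, and then $L$ is unique by Theorem 5.4.

The last assertion follows from Lemma 5.5, because $\lfloor(n-1)/2\rfloor>(n-1)/3$. ∎

We conclude with the two conjectures of [S1].

**Corollary 5.7.** *Let $V$ be an irreducible representation of $B_n$ over $K$, with $n\ge7$.*

*(a) If $V$ has corank at most $n-5$, then it is a character, $\hat\beta_n(t)$, or $\tau_n(u)$ with $u\ne1$. In particular, corank $k\ge3$ forces $n\le k+4$.*

*(b) If $\dim V>n$, then $\dim V\ge\min\bigl\{T(n),\binom{\lceil3n/4\rceil}{2}\bigr\}$.*

**Proof.** Consider an irreducible module of dimension less than $T(n)$, for any $n\ge5$. By Lemma 2.2 and Theorem 4.4(b), it has a twist of level at most 1 or of level $d$ with $2\le d\le(n-5)/4$. In the first case its dimension is $1$, $n-2$, $n-1$ or $n$. In the second case its dimension is at least
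$$\binom{n-d-1}{d}\ge\binom{\lceil3n/4\rceil}{2}>n.$$
This proves (b). Since $T(n)\ge n-2$, it also shows that no irreducible module has dimension strictly between $1$ and $n-2$.

For (a), we may assume that $\dim V>1$. Applying the last observation to $B_{n-2}$, we see that all factors of $\partial V$ are one-dimensional. By Lemmas 4.2 and 2.1, $V=\chi(y)\otimes V'$, where $V'$ is $\hat\beta_n(t)$ or $\tau_n(u)$. The fixed space of $\sigma_1$ in $V'$ has dimension at least $n-3$. So the corank hypothesis forces $y=1$. ∎

**Remark 5.8.** Over $\mathbb C$, the bounds in Theorem 5.4 and Corollary 5.7(a) are attained. At $q=e^{2\pi i/\ell}$, the irreducible Jones–Wenzl representation of shape $(n-d,d)$ has a basis indexed by the standard tableaux whose row difference never exceeds $\ell-2$ [Jo, W]. With the normalization in which $A_i$ is a multiple of the Temperley–Lieb projection, $\partial V$ is the corresponding representation of shape $(n-d-1,d-1)$.

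For $\ell=n-2d+2$, the second rows of these tableaux are exactly the admissible sets. The representation then has level $d$, dimension $m(n,d)$ and corank $m(n-2,d-1)$. Taking $d=2$ gives an irreducible representation of $B_{k+4}$ of corank $k$ for every $k\ge3$.
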